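\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Optimal Signal Sets Beyond the Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The regular simplex is the best arrangement of $N$ equal-energy signals in Gaussian noise, but it occupies $N-1$ dimensions. What should replace it when fewer dimensions are available? We determine the optimal arrangement of $d+k$ signals in $\R^d$ when $d$ is large, $k$ is at most a small power of $d$, and the energy per bit is bounded. The unique optimum consists of $k-1$ antipodal pairs and one regular simplex, all mutually orthogonal. The same arrangement uniquely maximizes mean width among polytopes with $d+k$ vertices in the unit ball. In particular, with $d+2$ vertices the maximizer is a bipyramid over a regular simplex. In contrast, the known optima for volume, covering and logarithmic energy split $d+2$ points into two simplices of nearly equal size.
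\end{abstract}

\section{Introduction}

A transmitter chooses one of $N$ signals of equal energy, the channel adds Gaussian noise, and a receiver guesses which signal was sent. Shannon asked how the signals should be arranged \cite{rice}. At low energy this becomes a question of convex geometry: which polytope with $N$ vertices in the unit ball has the largest mean width? When the dimension is at least $N-1$, the answer to both questions is the regular simplex, as Mulgund proved this year \cite{mulgundA}.

Dimensions, however, are a scarce resource, since they correspond to time and bandwidth. Once $N$ exceeds $d+1$, the simplex no longer fits in $\R^d$. Minimum distance then gives little guidance, because the best minimum distance is the same for all $N$ from $d+2$ to $2d$, and many arrangements attain it \cite{rankin,kuperberg}. This leads to our main question:

\begin{quote}
\emph{Which arrangement of $d+k$ equal-energy signals in $\R^d$ is decoded correctly most often, and how much does each missing dimension cost?}
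\end{quote}

Our main result answers this question exactly in high dimensions. For $k\le d^c$, and at any bounded energy per bit, the unique optimum is an orthogonal union of $k-1$ antipodal pairs and one regular simplex. The same set uniquely maximizes mean width. To first order, each missing dimension costs the same amount, which we compute.

To see why the optimum is so lopsided, note that each missing dimension forces a linear dependence among the signals. A dependence can be spread over many small correlations, or concentrated in one correlation equal to $-1$. Two signals interact mainly when both are nearly tied for the highest score, which is about $\sqrt{2\log N}$. The chance of such a tie is very sensitive to small correlations, but it is already negligible at moderately negative ones. As a result, a dependence spread over a second large simplex costs on the order of $\log N$ times more than an antipodal pair.

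Our result falls short of a full solution in three ways. The dimension must be very large, and we give no explicit threshold. The exponent $c$ is small, so we do not cover the whole range $N\le 2d$. Finally, the energy per bit must stay bounded as $d$ grows. Some restriction on energy is necessary, as we show in Appendix~\ref{app:challenges}.

On the way, we show that without a dimension constraint the regular simplex is the only \emph{local} optimum. This holds for every $N\geq3$ and every energy. It lets us rule out all distant competitors using estimates that are valid only near the simplex.

\paragraph{Related Work.}
Early work on the unconstrained problem includes Balakrishnan \cite{balakrishnan} and Landau and Slepian \cite{landau}. See \cite{klz} for the link between mean width and Gaussian maxima. Mulgund \cite{mulgundA} proved that the simplex is optimal, and Su, Yang, Xu and I \cite{su} studied the equality cases. Mulgund \cite{mulgundB} then showed that the simplex has the stochastically largest Gaussian maximum, and posed the corresponding problem under a rank restriction (Problem~7.2 there). We treat the rank-restricted problem for the mean and the exponential moments of the maximum. We know of no earlier exact solution with $N=d+2$ in arbitrarily high dimension, either for mean width or at bounded energy per bit.

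The work closest to ours in technique is the proof of the spherical cap conjecture by Jin, Li, Tan and Wang \cite{jltw}. They compare two adjacent facets by a reflection and combine the resulting inequality with a positive semidefinite matrix of first-order weights, an argument they trace to an earlier preprint of Jin, Li and Tan. Our proof of Theorem~\ref{thm:landscape} is a Gaussian version of their argument, with a one-dimensional transport step taken from Ball \cite{ball}. Our estimates near the simplex use the normal comparison method of extreme value theory \cite{llr}, carried to second order.

Other extremal problems have been solved for $d+2$ points on the sphere in $\R^d$. These include covering by equal caps \cite{bw}, the volume of the convex hull \cite{hl}, and logarithmic energy \cite{dm}. In each case the optimum is an orthogonal union of two regular simplices whose dimensions differ by at most one. Our result shows that this pattern fails for mean width.

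\paragraph{Paper Organization.}
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:background} recalls the tools we use. Section~\ref{sec:landscape} studies local optima without a dimension constraint. Section~\ref{sec:cost} estimates the cost of perturbing a signal set. Section~\ref{sec:main} gives the main result, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:challenges} discusses obstacles to extending the result. Appendix~\ref{app:proofs} contains all proofs.

\section{Model and Preliminaries}\label{sec:model}

\subsection{Signal Sets}

A \emph{signal set} is a list of unit vectors $u_1,\dots,u_N\in\R^d$. The receiver sees $au_i+Z$, where $i$ is uniform, $a\ge0$ is the amplitude, and $Z$ is a standard Gaussian vector. Put $X_i=\langle Z,u_i\rangle$ and $M=\max_iX_i$. Maximum likelihood decoding succeeds with probability $N^{-1}e^{-a^2/2}\,\E e^{aM}$. The mean width of the convex hull of the $u_i$ is $2\,\E M/\E|Z|$.

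The law of $M$ depends only on the Gram matrix $G$ of the signals. Let $\cE_N$ be the set of $N\times N$ correlation matrices. Signal sets in $\R^d$ correspond to matrices in $\cE_N$ of rank at most $d$. We treat both objectives at once by maximizing
\[
\Psi_a(G)=\E\int_0^M e^{at}\,dt ,
\]
which equals $(\E e^{aM}-1)/a$ for $a>0$ and $\E M$ for $a=0$. Writing $F_G(t)=\Prob[M\le t]$, we have
\begin{equation}\label{eq:layer}
\Psi_a(G')-\Psi_a(G)=\int_\R e^{at}\bigl(F_G(t)-F_{G'}(t)\bigr)\,dt .
\end{equation}
Bounded energy per bit means that $a\le A\sqrt{\log N}$ for a constant $A$.

\subsection{Simplices with Antipodal Pairs}

\begin{definition}
Let $n=N-2r\ge2$. We write $B_r$ for the Gram matrix of $r$ antipodal pairs and a centered regular simplex with $n$ vertices, placed in mutually orthogonal subspaces. A \emph{copy} of $B_r$ is any relabeling of it.
\end{definition}

Thus $B_0$ is the regular simplex, and $B_r$ has rank $N-r-1$. For a copy of $B_r$, we let $\cM$ denote the set of its $r$ antipodal index pairs. The letter $e$ denotes an unordered pair of distinct indices, and $P_e$ is the corresponding entry of a symmetric matrix $P$. We write $\|P\|$ for the Frobenius norm, $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $Q=1-\Phi$.

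\section{Background: Gaussian Comparison and Log-Concavity}\label{sec:background}

We use two classical results. The first describes how Gaussian probabilities depend on correlations.

\begin{theorem}[Plackett \cite{plackett}]\label{thm:plackett}
Let $X\sim N(0,H)$ with $H$ positive definite, and let $f(y)=\Prob[X_i\le y_i\text{ for all }i]$. Then $\partial f/\partial H_{ij}=\partial_i\partial_jf$ for $i<j$.
\end{theorem}

One consequence is Slepian's inequality \cite{slepian}: if $H\in\cE_N$ has nonpositive off-diagonal entries, then $f(y)\le\prod_i\Phi(y_i)$.

For an index set $J$, let $\partial_J=\prod_{i\in J}\partial_i$. At a given threshold $t$ we write
\[
D_J=\partial_Jf(t\one)=\varphi_J\,\pi_J .
\]
Here $\varphi_J$ is the density of $X_J$ at $t\one$, and $\pi_J=\Prob[X_l\le t\text{ for all }l\notin J\mid X_J=t\one]$. For a pair $J$ with correlation $c$, the density $\varphi_J$ equals
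\[
g(c)=\frac{e^{-t^2/(1+c)}}{2\pi\sqrt{1-c^2}} .
\]

\begin{theorem}[Pr\'ekopa--Leindler \cite{prekopa}; Dubuc \cite{dubuc}]\label{thm:pl}
Let $0<\omega<1$, and let $h_0,h_1,h\ge0$ be integrable functions on $\R^m$ with $h(\omega x+(1-\omega)y)\ge h_1(x)^\omega h_0(y)^{1-\omega}$ for all $x,y$. Then $\int h\ge(\int h_1)^\omega(\int h_0)^{1-\omega}$. If equality holds with both sides positive, then $h_1$ is almost everywhere a multiple of a translate of $h_0$.
\end{theorem}

Apply this to a nondegenerate Gaussian measure $\mu$ and closed convex sets $S_0,S_1$ with nonempty interior. It gives $\mu(\omega S_1+(1-\omega)S_0)\ge\mu(S_1)^\omega\mu(S_0)^{1-\omega}$. Equality forces $S_0=S_1$, since a Gaussian density is not proportional to a nontrivial translate of itself on any open set.

\section{The Simplex Is the Only Unconstrained Local Optimum}\label{sec:landscape}

We first drop the rank constraint. Knowing the global optimum of the relaxed problem is not enough for us, because we need to know that every nearly optimal matrix is close to it. The following theorem supplies the missing information.

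\begin{theorem}\label{thm:landscape}
For every $N\ge3$ and $a\ge0$, the only local maximizer of $\Psi_a$ on $\cE_N$ is $B_0$.
\end{theorem}

It follows that an upper bound for $\Psi_a$ on the boundary of a neighborhood of $B_0$ also holds everywhere outside that neighborhood.

\section{The Cost of Perturbing a Signal Set}\label{sec:cost}

From now on, fix $A>0$, let $L=\log N$, and assume $0\le a\le A\sqrt L$. We abbreviate $\Psi_a$ to $\Psi$. All statements are for $N$ large in terms of $A$. The constants $C$ and the terms $O(\cdot)$ and $o(\cdot)$ depend only on $A$, and are uniform in everything else.

Set $\eta=1/(1200(4A+20)^2)$. We work in the convex set
\[
\cN=\{G\in\cE_N:\ \|G-I\|\le N^\eta,\ \ G_e\le\eta\text{ for all }e\}.
\]
It contains $I$ and all copies of $B_r$ with $r\le N^\eta+1$.

The thresholds that matter lie in the \emph{window} $[t_-,t_+]$, where $NQ(t_-)=L^2$ and $t_+=(4A+20)\sqrt L$. Our unit of cost is
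\[
\Lambda=\int_{t_-}^{t_+}e^{at}\varphi(t)^2\lambda(t)\,dt,\qquad\text{where }\lambda(t)=e^{-NQ(t)} .
\]
Creating one more antipodal pair costs one unit.

\begin{proposition}\label{prop:step}
For $0\le r\le N^\eta$, we have $\Psi(B_r)-\Psi(B_{r+1})=(1+o(1))\Lambda$.
\end{proposition}

Next we bound the cost of an arbitrary perturbation, entry by entry, using the function
\[
\beta(x)=\tfrac2L\bigl(e^{Lx/2}-1\bigr)-x .
\]

\begin{proposition}\label{prop:cost}
Let $B$ be a copy of $B_r$ with $r\le N^\eta$. Let $G\in\cN$ and $P=G-B$. Then
\[
\Psi(B)-\Psi(G)\ \ge\ \Lambda\Bigl[(1-o(1))\sum_{e\notin\cM}\beta(P_e)-(1+o(1))\sum_{e\in\cM}P_e\Bigr].
\]
\end{proposition}

Note that $P_e=1+G_e\ge0$ for $e\in\cM$, so the last sum is the possible gain from loosening the antipodal pairs. The bound has no additive error, which is what allows us to identify the optimum exactly.

The ratio $\beta(x)/x^2=\frac L2\int_0^1(1-s)e^{sLx/2}ds$ is increasing in $x$. Hence, with $\theta=L^{-1/2}$,
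\begin{equation}\label{eq:psi}
\beta(x)\ge(1-o(1))\psi(x),\qquad\text{where }\psi(x)=\begin{cases}x^2/\theta&\text{if }x\ge-\theta,\\ |x|&\text{if }x<-\theta.\end{cases}
\end{equation}
In particular, $\beta(x)\ge x^2/2$ for all $x\ge-1$.

\section{The Optimal Signal Set in High Dimensions}\label{sec:main}

Our approach has two steps. First, we combine Theorem~\ref{thm:landscape} with the estimates above to confine every serious competitor to $\cN$.

\begin{lemma}\label{lem:localize}
Let $1\le k\le N^{\eta/4}$. If $G\in\cE_N$ and $\Psi(G)\ge\Psi(B_{k-1})$, then $G\in\cN$.
\end{lemma}

Second, we use the kernel of a low-rank competitor to choose a copy of some $B_r$ to compare it with. The next lemma says that any linear dependence not supplied by an exact antipodal pair is paid for at a premium.

\begin{lemma}\label{lem:rank}
Let $1\le k\le N^{\eta/4}$, and let $G\in\cN$ have rank at most $N-k$. There are a copy $B$ of $B_r$, with $r\le 5k/4$, and numbers $\sigma,\tau\ge0$ with $\sigma-\tau=r-(k-1)$, such that $P=G-B$ satisfies
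\[
\tau+\sum_{e\in\cM}P_e\ \le\ \frac89\Bigl(\sigma+\sum_{e\notin\cM}\psi(P_e)\Bigr).
\]
\end{lemma}

We can now state the main theorem.

\begin{theorem}[Optimal signal sets]\label{thm:main}
For every $A>0$ there are $c>0$ and $d_0$ with the following property. Let $d\ge d_0$, $2\le k\le d^c$, $N=d+k$, and $0\le a\le A\sqrt{\log N}$. Then every $G\in\cE_N$ of rank at most $d$ satisfies
\[
\Psi_a(G)\le\Psi_a(B_{k-1}),
\]
with equality only for copies of $B_{k-1}$. Furthermore, $\Psi_a(B_0)-\Psi_a(B_{k-1})=(1+o(1))(k-1)\Lambda$.
\end{theorem}

For $a>0$, this identifies the unique signal set with the smallest error probability. The case $a=0$ gives the geometric statement.

\begin{corollary}[Mean width]\label{cor:width}
There are absolute constants $c>0$ and $d_0$ such that the following holds for $d\ge d_0$ and $2\le k\le d^c$. Among polytopes in the unit ball of $\R^d$ with at most $N=d+k$ vertices, mean width is maximized exactly by the convex hulls of signal sets with Gram matrix $B_{k-1}$. The maximal value of $\E M$ is below that of the regular simplex with $N$ vertices by $(1+o(1))(k-1)\sqrt{2\log N}/N^2$.
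\end{corollary}

\begin{remark}
Consider $k=2$, and split the signals into two orthogonal regular simplices, the smaller of which has $m+1$ vertices. Its internal correlations contribute about $\binom{m+1}2\beta(-1/m)$ to the bound in Proposition~\ref{prop:cost} with $r=0$. This is about $1$ for an antipodal pair, $3/2$ for a triangle, and $2$ for a tetrahedron. For a balanced split it is of order $\log N$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

When a regular simplex does not quite fit in the available space, one might expect the best signal set to spread the shortage evenly over all signals. In high dimensions and at bounded energy per bit, the opposite is true. Each missing dimension is absorbed by one antipodal pair, and the remaining signals form a regular simplex. The same holds for the largest mean width of a polytope in a ball.

The optimum remains to be found in moderate dimensions, for $k$ comparable to $d$, and for individual quantiles of the maximum.

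\appendix

\section{Challenges in Extending to All Parameters}\label{app:challenges}

First, the restriction on energy cannot simply be dropped. Fix $d\ge4$ and $N=d+2$, and let $a\to\infty$. Two signals with correlation $c$ are confused with probability $Q(a\sqrt{(1-c)/2})$. The set $B_1$ has $2d$ orthogonal pairs, and all its other correlations are negative. Its error probability is therefore $(1+o(1))\,2d\cdot\frac2NQ(a/\sqrt2)$.

Now take a square and a regular simplex with $d-2$ vertices in orthogonal subspaces. This leaves one spare direction. Lift the square by $a^{-3/2}$ in that direction, lower the simplex by a small constant, and rescale both onto the sphere. The four sides of the square have correlation $a^{-3}$. All other correlations are below $-\delta a^{-3/2}$ for some fixed $\delta>0$. By the union bound, the error probability is at most $(1+o(1))\,4\cdot\frac2NQ(a/\sqrt2)$. So $B_1$ is not optimal for very large $a$.

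Second, our estimates treat the large correlations as a sparse set of exceptions. When $k$ is comparable to $d$, a constant fraction of the signals may belong to antipodal pairs, and our error bounds no longer suffice. We do not know the optimum in that range.

\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:landscape}}

Let $G$ be a local maximizer, with unit vectors $u_1,\dots,u_N\in\R^N$. These are distinct, since moving a duplicate slightly would strictly enlarge the convex hull. We will repeatedly use that no three of them are collinear.

\emph{Step 1: first-order conditions.} For $i\ne j$, let $W_{ij}$ be the density of $X_i-X_j$ at zero, multiplied by $\E[e^{aX_i}1\{X_i=M\}\mid X_i=X_j]$. It is positive exactly when $u_iu_j$ is an edge of the convex hull. Given $X_i=X_j$, each other difference $X_l-X_i$ has positive variance. Hence $W_{ij}$ is continuous on correlation matrices of distinct vectors.

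By \eqref{eq:layer} and Theorem~\ref{thm:plackett}, $\partial\Psi_a/\partial G_{ij}=-W_{ij}$ at positive definite matrices. By continuity, this also gives the directional derivatives at $G$. So $G$ minimizes the linear function $G'\mapsto\sum_{i\ne j}W_{ij}G'_{ij}$ over $\cE_N$. By semidefinite programming duality, we can choose diagonal entries $W_{ii}$ such that
\begin{equation}\label{eq:kkt}
W\succeq0\qquad\text{and}\qquad\sum_lW_{il}u_l=0\ \text{ for all }i .
\end{equation}

\emph{Step 2: the two ends of an edge.} Fix an edge $u_iu_j$, and put $w=W_{ij}>0$. Let $\nu$ be the unit vector along $u_i-u_j$. Let $Z'$ be the projection of $Z$ on $\nu^\perp$, and let $\xi=(X_i-X_j)/2$, with density $p$. We can write
\[
X_i=Y+\xi,\qquad X_j=Y-\xi,\qquad X_l=Y+V_l+\varepsilon_l\xi\quad(l\ne i,j).
\]
Here $Y$ and the $V_l$ are linear functions of $Z'$, each $V_l$ is nonzero, and $\varepsilon_l=\langle u_l,\nu\rangle/\langle u_i,\nu\rangle$. For $z\ge0$ and $y\in\R$, define
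\[
S(z,y)=\{Z':V_l+\varepsilon_ly\le z\text{ for all }l\neq i,j\},\qquad
\kappa(z,y)=p(z)e^{az}\,\E\bigl[e^{aY}1_{S(z,y)}\bigr].
\]
Given $\xi=z$, the event $X_i=M$ is $S(z,z)$. Given $\xi=-z$, the event $X_j=M$ is $S(z,-z)$.

We have $\kappa(0,0)=2w$. Since $S(0,0)$ is a cone with nonempty interior, $\kappa$ is positive everywhere. It is log-concave by Theorem~\ref{thm:pl}, because the weight $e^{aY}$ only shifts and rescales the Gaussian measure.

Each $V_l$ has a bounded density under this weight. So the expectation in $\kappa$ is Lipschitz in $(z,y)$, and
\[
m(x)=\int_0^\infty\bigl(\kappa(z,xz)-\kappa(z,0)\bigr)\frac{dz}z
\]
is well defined. At $y=\pm z\neq0$, the constraints defining $S(z,y)$ have distinct boundary hyperplanes. We may therefore differentiate under the integral to get
\[
m'(1)=-\sum_{l\ne i,j}\varepsilon_lW_{il},\qquad m'(-1)=-\sum_{l\ne i,j}\varepsilon_lW_{jl}.
\]
Taking the inner product of rows $i$ and $j$ of \eqref{eq:kkt} with $\nu$ gives
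\begin{equation}\label{eq:diag}
W_{ii}=w+m'(1),\qquad W_{jj}=w-m'(-1).
\end{equation}

\emph{Step 3: the function $\Gamma=e^{-m/(2w)}$ is convex.} Let $T_x(z)=\int_z^\infty\kappa(s,xs)\,ds/s$. As $z\to0$,
\[
T_x(z)=2w\log(1/z)+m(x)+C_0+o(1),
\]
where $C_0$ does not depend on $x$. Fix $x_0<x_1$ and $0<\alpha<1$, and put $x=\alpha x_1+(1-\alpha)x_0$. For $s>0$ and $b\in\{0,1\}$, define $z_b(s)$ by $T_{x_b}(z_b)=s$, and put $\kappa_b=\kappa(z_b,x_bz_b)$. Define $z(s)$ and $\omega(s)$ by
\[
\frac1z=\frac\alpha{z_1}+\frac{1-\alpha}{z_0},\qquad \omega=\frac{\alpha z}{z_1}.
\]
Then $(z,xz)=\omega(z_1,x_1z_1)+(1-\omega)(z_0,x_0z_0)$. Since $z_b'=-z_b/\kappa_b$, we also have $-z'/z=\omega/\kappa_1+(1-\omega)/\kappa_0$. Log-concavity and the inequality of means give
\begin{equation}\label{eq:transport}
\frac d{ds}T_x(z(s))=\kappa(z,xz)\Bigl(\frac\omega{\kappa_1}+\frac{1-\omega}{\kappa_0}\Bigr)\ \ge\ \frac{\kappa(z,xz)}{\kappa_1^\omega\kappa_0^{1-\omega}}\ \ge\ 1 .
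\end{equation}
The difference $T_x(z(s))-s$ tends to zero as $s\to0$. As $s\to\infty$, it tends to
\[
2w\log\frac{\alpha\Gamma(x_1)+(1-\alpha)\Gamma(x_0)}{\Gamma(x)} .
\]
So $\Gamma$ is convex. If $\Gamma$ is affine on $[x_0,x_1]$, then equality holds in \eqref{eq:transport} for all $s$.

\emph{Step 4: rigidity.} Put $\varrho=\Gamma(1)/\Gamma(-1)$. Convexity gives $\Gamma'(-1)\le(\Gamma(1)-\Gamma(-1))/2\le\Gamma'(1)$. By \eqref{eq:diag}, these inequalities say that $W_{jj}\le w\varrho$ and $W_{ii}\le w/\varrho$. But $W\succeq0$ gives $W_{ii},W_{jj}>0$ and $W_{ii}W_{jj}\ge w^2$. Hence $W_{ii}W_{jj}=W_{ij}^2$, and $\Gamma$ is affine on $[-1,1]$.

Consider the equality case of \eqref{eq:transport} with $x_0=-1$ and $x_1=1$. Strict log-concavity of $p$ forces $z_0=z_1$. The equality case of Theorem~\ref{thm:pl} then gives $S(z,z)=S(z,-z)$ for all $z>0$. Thus the reflection $R$ in $\nu^\perp$ exchanges the normal cones at $u_i$ and $u_j$, and so it exchanges their tangent cones. A ray from a vertex meets the sphere in at most one other point. Therefore $R$ maps the neighbors of $u_j$ onto the neighbors of $u_i$.

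Now represent $W$ as a Gram matrix. Its Gram vectors are positive multiples of each other along every edge, and the edge graph of a polytope is connected. So all entries of $W$ are positive, and every pair of vertices is an edge.

It follows that $R$ permutes the vertices. If it exchanged a second pair, we would have four coplanar vertices, and their two diagonals would not be edges. So $R$ fixes all other vertices, which means $G_{il}=G_{jl}$ for all $l\ne i,j$. This holds for every pair $i,j$, so all off-diagonal entries of $G$ are equal, and they are less than one. Finally, $G$ is singular by \eqref{eq:kkt}. Hence $G=B_0$. \qed

\subsection{Estimates Along a Segment}

We have $t_-^2=(2-o(1))L$. In the window, $L\le t^2\le CL$ and $N\varphi\le CL^{5/2}$, where $\varphi=\varphi(t)$.

Let $t_0$ satisfy $NQ(t_0)=1$. Integrating over $[t_0,t_0+1/t_0]$ shows that $\Lambda\ge e^{at_0}t_0/(CN^2)$. Since $\lambda\ge1/e$ to the right of $t_0$, we obtain
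\begin{equation}\label{eq:Lambda}
\Lambda\ge e^{at_-}N^{-3},\qquad\int_{t_-}^{t_+}e^{at}\varphi^2\,dt\le CL^5\Lambda .
\end{equation}
Also, $at\le t^2/4$ for $t\ge t_+$, so
\begin{equation}\label{eq:tail}
\int_{t_+}^\infty e^{at}N^4(1+t^2)e^{-t^2/2}\,dt\le N^{-50}.
\end{equation}
For any copy $B$ of $B_r$, the coordinates of $X$ sum to zero, and Slepian's inequality applies. Hence
\begin{equation}\label{eq:low}
F_B(t)=0\ \text{ for }t\le0,\qquad F_B(t)\le e^{-L^2}\ \text{ for }t\le t_- .
\end{equation}

Let $B$, $G$ and $P$ be as in Proposition~\ref{prop:cost}, with $P\ne0$. To avoid singular matrices, we set
\[
\rho=\min(\|P\|,1/N),\qquad \gamma=A^2+30,\qquad\epsilon=\rho^\gamma,\qquad H(s)=(1-\epsilon)(B+sP)+\epsilon I .
\]
For $0\le s\le1$, the matrix $H=H(s)$ lies in $\cN$ and satisfies $H\succeq\epsilon I$. For $2\le|J|\le4$, write $\widehat D_J=D_J\|H_J^{-1}\|_{\rm op}^2$, where $H_J$ is the principal submatrix on $J$. Note that $\|H_J^{-1}\|_{\rm op}$ is at least one and increases with $J$.

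Call an off-diagonal entry of $H$ \emph{heavy} if its absolute value exceeds $L^{-10}$, and \emph{light} otherwise. The number $h$ of heavy entries is at most $N^{2\eta}L^{20}\le N^{3\eta}$. For $l\notin J$, put $s_l=\sum_{j\in J}|H_{lj}|$. By Cauchy--Schwarz, $\sum_ls_l\le4N^{1/2+\eta}$.

\begin{lemma}\label{lem:est}
The following hold for $H=H(s)$ and $2\le|J|\le4$.
\begin{enumerate}
\item[(a)] $\int_\R e^{at}\bigl(|F_{H(0)}-F_B|+|F_{H(1)}-F_G|\bigr)dt\le N^{-10}\rho^2$.
\item[(b)] $\widehat D_J\le\varphi^{|J|}N^{1/100}$ in the window, and $\widehat D_J\le e^{-t^2/2}$ for $t\ge t_+$.
\item[(c)] If the off-diagonal entries of $H_J$ lie in $[-\eta,\eta]$, then $\pi_J=\lambda+O(N^{-1/3})$ in the window.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Along the path $(1-x)G+xI$, we have $D_e\le e^{-t^2/2}/(2\pi\sqrt x)$. Theorem~\ref{thm:plackett} gives $|F_{H(1)}-F_G|\le N^2\sqrt\epsilon\,e^{-t^2/2}$, and the same bound holds for $B$. The integral is therefore at most $6N^{2+A^2/2}\rho^{\gamma/2}\le N^{-10}\rho^2$.

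(b) Let $t\ge t_-$, and let $\mu$ be the smallest eigenvalue of $H_J$. Put
\[
q=\one^\top H_J^{-1}\one=\max_{y\neq0}\frac{(\one^\top y)^2}{y^\top H_Jy}.
\]
Then
\begin{equation}\label{eq:density}
\widehat D_J\le(2\pi)^{-|J|/2}\mu^{-4}e^{-qt^2/2}.
\end{equation}
We claim that $\widehat D_J\le\eta^{-4}\varphi^{|J|}e^{6\eta t^2}$, which implies both bounds by the choice of $\eta$. Taking $y=\one$ gives $q\ge|J|-12\eta$. This proves the claim when $\mu\ge\eta$.

Suppose $\mu<\eta$ and $\rho=1/N$. Let $y$ consist of the absolute values of the entries of a unit eigenvector for $\mu$. Off-diagonal entries of $H$ are at most $\eta$, so $y^\top H_Jy\le\mu+6\eta$. Thus $q\ge1/(7\eta)\ge8\gamma+4$. Since $\mu^{-4}\le N^{4\gamma}\le e^{4\gamma t^2}$, we get $\mu^{-4}e^{-qt^2/2}\le e^{-2t^2}$, and the claim follows.

Suppose finally that $\mu<\eta$ and $\rho=\|P\|<1/N$. Then $J$ contains a pair $e\in\cM$, since otherwise $H_J=I+O(1/N)$. Taking $y$ to be the indicator of $e$ gives
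\begin{equation}\label{eq:pair}
q\ge2/(1+H_e)\ge1/\rho .
\end{equation}
As $\mu\ge\rho^\gamma$, we again have $\mu^{-4}e^{-qt^2/2}\le e^{-2t^2}$.

(c) Condition on $X_J=t\one$. The entries of $H_J^{-1}\one$ lie in $[1/2,2]$. So each $X_l$ with $l\notin J$ has mean at most $8\eta t$ and variance at most one. It therefore exceeds $t$ with probability at most $N^{-1+17\eta}$. Discarding the at most $h$ indices incident to a heavy entry changes $\pi_J$ by $O(N^{-1/2})$.

For each remaining $l$ we have $s_l\le4L^{-10}$, and the standardized threshold is $t_l=t(1+O(s_l))$. The conditional correlations are $O(|H_{lm}|+s_ls_m)$. Each is $O(L^{-10})$, and their absolute values sum to $O(N^{1+2\eta})$. By Theorem~\ref{thm:plackett}, replacing them by zero changes the probability by $O(\varphi^2N^{1+2\eta})=O(N^{-1/2})$.

Lastly, $Q(t_l)=Q(t)(1+O(Ls_l))$. Hence $\sum_lQ(t_l)=NQ(t)+O(L^3N^{-1/2+\eta})$, and so $\prod_l\Phi(t_l)=\lambda+O(N^{-1/3})$.
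\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

Take $B=B_r$. Obtain a copy $G$ of $B_{r+1}$ by turning two vertices of the simplex into a new pair $e_0$. Direct computation gives $\sum_{e\ne e_0}P_e=(n-2)/(n-1)$ and $\sum_{e\ne e_0}|P_e|\le3$.

Fix $t$ in the window. By Theorem~\ref{thm:plackett},
\[
F_{H(1)}(t)-F_{H(0)}(t)=(1-\epsilon)\int_0^1\sum_eP_eD_e\,ds .
\]
If $e\ne e_0$ and $P_e\ne0$, then $H_e=O(1/N)$. So $D_e=\varphi^2(\lambda+O(N^{-1/3}))$ by Lemma~\ref{lem:est}(c). These terms contribute $\varphi^2(\lambda+O(N^{-1/3}))$ in total.

For the term $e_0$, use $g(c)\le\varphi^2e^{Lc}/\sqrt{1-c^2}$ for $c\le0$. Apply Lemma~\ref{lem:est}(c) when $c\ge-\eta$, and use $\pi_{e_0}\le1$ otherwise. The contribution is $\varphi^2\,O(\lambda/L+N^{-\eta})$.

By \eqref{eq:Lambda} and Lemma~\ref{lem:est}(a), the window contributes $(1+o(1))\Lambda$ to \eqref{eq:layer}. Thresholds below the window contribute $o(\Lambda)$ by \eqref{eq:low}. Thresholds above it contribute $o(\Lambda)$ by \eqref{eq:tail}, because $1-F(t)\le NQ(t)$ for every correlation matrix. \qed

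\subsection{Proof of Proposition~\ref{prop:cost}}

We may assume $P\ne0$. Let $u_1,\dots,u_N$ have Gram matrix $G$, and put
\[
v=\sum_iu_i,\qquad \Xi=\|P\|^2+|v|^2+\sum_{e\in\cM}P_e .
\]
It suffices to prove that
\begin{equation}\label{eq:goal}
\Psi(B)-\Psi(G)\ge\Lambda\Bigl[(1-o(1))\sum_{e\notin\cM}\beta(P_e)+\tfrac12|v|^2-\sum_{e\in\cM}P_e\Bigr]-o(\Lambda)\,\Xi .
\end{equation}
Indeed, $\|P\|^2\le C(\sum_{e\notin\cM}\beta(P_e)+\sum_{e\in\cM}P_e)$, so the error is absorbed by the other terms.

For fixed $t$, Theorem~\ref{thm:plackett} and Taylor's formula give
\begin{equation}\label{eq:taylor}
F_{H(1)}(t)-F_{H(0)}(t)=(1-\epsilon)\sum_eP_eD_e\Big|_{s=0}+(1-\epsilon)^2\int_0^1(1-s)\,\mathcal H(s)\,ds ,
\end{equation}
where $\mathcal H=\sum_{e,e'}P_eP_{e'}\,\partial_e\partial_{e'}f(t\one)$.

\emph{Step 1: the linear term.} The blocks of $B$ are its simplex and its $r$ pairs. Let $v_b$ be the sum of the $u_i$ over block $b$. The sum of $P_e$ within block $b$ is $|v_b|^2/2$, and the sum between blocks $b$ and $b'$ is $\langle v_b,v_{b'}\rangle$. The vector $v_b$ of the simplex is $v$ minus those of the pairs, so
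\[
\Bigl(\sum_b|v_b|\Bigr)^2\le2|v|^2+16r\sum_{e\in\cM}P_e\le CN^\eta\,\Xi .
\]
At $s=0$, the value $D_e$ depends only on which blocks contain the ends of $e$. Hence, for every $t$,
\begin{equation}\label{eq:lincrude}
\Bigl|\sum_eP_eD_e\Bigr|\le CN^\eta\,\Xi\,\max_eD_e .
\end{equation}
In the window, $D_e=\varphi^2(\lambda+O(N^{-1/3}))$ for $e\notin\cM$, while $P_eD_e\ge0$ for $e\in\cM$. Since $\sum_eP_e=|v|^2/2$, the same grouping by blocks gives
\begin{equation}\label{eq:linear}
\sum_eP_eD_e\ge\varphi^2\lambda\Bigl(\tfrac12|v|^2-\sum_{e\in\cM}P_e\Bigr)-O(\varphi^2N^{-1/4})\,\Xi .
\end{equation}

\emph{Step 2: derivatives with repeated indices.} Let $K=H_J^{-1}$ and $R_{li}=(H_{lJ}K)_i$, so that $|R_{li}|\le\|K\|_{\rm op}s_l$. The function $\partial_Jf(y)$ is the density of $X_J$ at $y_J$ times a conditional probability. Differentiating it in $y_i$, for $i\in J$, gives
\[
\partial_i\partial_Jf=-(Ky_J)_i\,\partial_Jf-\sum_{l\notin J}R_{li}\,\partial_{J\cup l}f .
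\]
At $y=t\one$, with $J=\{i,j,l\}$ and $J=\{i,j\}$ respectively, this yields
\begin{align}
\partial_i^2\partial_j\partial_lf&=-t(K\one)_iD_{ijl}-\sum_{m\notin J}R_{mi}D_{ijlm},\label{eq:three}\\
\partial_i^2\partial_j^2f&=g'(H_{ij})\pi_{ij}+t(K\one)_i\sum_{l\notin J}R_{lj}D_{ijl}-\sum_{l\notin J}R_{li}\,\partial_j^2\partial_i\partial_lf .\label{eq:two}
\end{align}
Here we used $g'(c)/g(c)=t^2/(1+c)^2+c/(1-c^2)$. This expression is positive for $t\ge1$. For every $t$, these formulas give
\begin{equation}\label{eq:hesscrude}
|\mathcal H|\le CN^4(1+t^2)\,\|P\|^2\max_{2\le|J|\le4}\widehat D_J .
\end{equation}

Now let $t$ be in the window. By Lemma~\ref{lem:est}(b) and the bound on $\sum_ls_l$, the sum in \eqref{eq:three} is $O(\varphi^3N^{-1/3})$. Likewise, the last two terms of \eqref{eq:two} are $O(\varphi^2N^{-1/3})$.

Call $J$ light if all off-diagonal entries of $H_J$ are light. For light $J$ of size three or four, Lemma~\ref{lem:est}(c) gives
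\begin{equation}\label{eq:light}
\partial_i^2\partial_j\partial_lf=-t\varphi^3(\lambda+\delta),\qquad D_{ijlm}=\varphi^4(\lambda+\delta'),
\end{equation}
with $\delta,\delta'=O(L^{-9}\lambda+N^{-1/3})$. For all other $J$, Lemma~\ref{lem:est}(b) gives \eqref{eq:light} with $\delta,\delta'=O(N^{1/100})$.

\emph{Step 3: the Hessian in the window.} Split $\mathcal H$ according to the size of $e\cap e'$.

First consider $e\ne e'$. The sum of $P_eP_{e'}$ over pairs sharing one index is at most $|P\one|^2$. The sum over disjoint pairs is at least $-|P\one|^2$. Since $B\one=0$, we have
\[
|P\one|^2=|G\one|^2\le\|G\|_{\rm op}|v|^2\le2N^\eta|v|^2 .
\]
So the main terms in \eqref{eq:light} contribute at least $-\varphi^2N^{-1/4}|v|^2$.

Let $P^\circ$ be the restriction of $P$ to the light entries of $H$. By Cauchy--Schwarz, the sum of $|P_eP_{e'}|$ obeys the following bounds.
\begin{center}
\begin{tabular}{lcc}
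 & $e\cup e'$ light & $e\cup e'$ not light\\ \hline
$e,e'$ share one index & $O(N)\|P^\circ\|^2$ & $O(\sqrt{hN}+h)\|P\|^2$\\
$e,e'$ disjoint & $O(N^2)\|P^\circ\|^2$ & $O(hN)\|P\|^2$
\end{tabular}
\end{center}
For the last column, one distinguishes whether the heavy entry is $e$, is $e'$, or joins an end of $e$ to an end of $e'$. We have $tN\varphi=O(L^3)$ and $(N\varphi)^2=O(L^5)$. So the errors $\delta$ and $\delta'$ contribute at most
\[
O(\varphi^2\lambda L^{-4})\|P^\circ\|^2+O(\varphi^2N^{-1/4})\|P\|^2 .
\]

Next consider $e=e'$, and use \eqref{eq:two}. If $H_e<-\eta$, we drop the nonnegative term $g'(H_e)\pi_e$. Otherwise $g'(H_e)\le\varphi^2N^{1/100}$, and we apply Lemma~\ref{lem:est}(c). On light entries $g'(H_e)\ge\varphi^2$, so these terms absorb the error involving $P^\circ$. Altogether,
\begin{equation}\label{eq:hess}
\mathcal H\ge(1-L^{-1})\,\lambda\sum_eP_e^2\,g'(H_e)\,1\{H_e\ge-\eta\}-O(\varphi^2N^{-1/4})\,\Xi .
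\end{equation}

\emph{Step 4: integrating over the window.} Drop the terms with $e\in\cM$ from \eqref{eq:hess}. For $e\notin\cM$, write $H_e=b+sx$, where $b\in[-2/N,0]$ and $x=(1-\epsilon)P_e$. Then
\[
\int_0^1(1-s)x^2g'(b+sx)1\{b+sx\ge-\eta\}\,ds=\int_0^x\bigl(g(\max(b+y,-\eta))-g(b)\bigr)dy .
\]
On $[-\eta,\eta]$ we have $(\log g)'\ge L/2$. So the right side is at least
\[
(1-N^{-\eta/4})\,g(b)\int_0^x(e^{Ly/2}-1)\,dy=(1-o(1))\,\varphi^2\beta(P_e).
\]
Insert this and \eqref{eq:linear} into \eqref{eq:taylor}, multiply by $e^{at}$, and integrate over the window. By \eqref{eq:Lambda} and Lemma~\ref{lem:est}(a), the window's contribution to \eqref{eq:layer} satisfies the bound \eqref{eq:goal}.

\emph{Step 5: thresholds outside the window.} It remains to show that these contribute at least $-o(\Lambda)\Xi$.

Suppose $\|P\|\ge N^{-20}$, so that $\Xi\ge N^{-40}$. Use $F_G-F_B\ge-F_B$ below the window and $F_G-F_B\ge-NQ$ above it. The claim follows from \eqref{eq:Lambda}, \eqref{eq:tail} and \eqref{eq:low}.

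Now suppose $\rho=\|P\|<N^{-20}$, and let $t_1=\rho^{1/3}$. If all simplex coordinates under $B$ are at most $t>0$, then they all lie in $[-Nt,t]$, since they sum to zero. Any eight of them have a bounded joint density, so $F_B(t)\le C(Nt)^8$. Thresholds below $t_1$ therefore contribute at least $-CN^8\rho^3\ge-CN^{-12}\rho^2$.

For $t_1\le t\le t_-$, we claim that $\widehat D_J\le N^{-20}$. There are two cases.
\begin{itemize}
\item If $J$ contains a pair of $\cM$, then \eqref{eq:density} and \eqref{eq:pair} give $\widehat D_J\le\rho^{-4\gamma}\exp(-\rho^{-1/3}/2)$.
\item Otherwise $H_J=I+O(1/N)$. Given $X_J=t\one$, the simplex coordinates outside $J$ have covariances at most $-1/(2N)+O(N^{-2})<0$. Their standardized thresholds are $t(1+O(1/N))$. Slepian's inequality gives $\pi_J\le e^{-L^2/2}$.
\end{itemize}
For $t\ge t_+$, we have $\widehat D_J\le e^{-t^2/2}$ by Lemma~\ref{lem:est}(b). In both ranges, apply \eqref{eq:lincrude} and \eqref{eq:hesscrude} to \eqref{eq:taylor}. By \eqref{eq:Lambda}, \eqref{eq:tail} and Lemma~\ref{lem:est}(a), the contribution is $o(\Lambda)\Xi$ in absolute value. This proves \eqref{eq:goal}. \qed

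\subsection{Proof of Lemma~\ref{lem:localize}}

Let $G\in\cN$ satisfy $\|G-I\|=N^\eta$ or $\max_eG_e=\eta$, and put $P=G-B_0$. In the first case, $\sum_e\beta(P_e)\ge\|P\|^2/4\ge N^\eta$. In the second case, $\sum_e\beta(P_e)\ge\beta(\eta)\ge2N^{\eta/3}$. Proposition~\ref{prop:cost} with $r=0$ gives $\Psi(B_0)-\Psi(G)\ge N^{\eta/3}\Lambda$. Proposition~\ref{prop:step} gives $\Psi(B_0)-\Psi(B_{k-1})\le2N^{\eta/4}\Lambda$. Hence $\Psi<\Psi(B_{k-1})$ on the boundary of $\cN$ relative to $\cE_N$.

Suppose some matrix outside $\cN$ had value at least $\Psi(B_{k-1})$. Then the maximum of $\Psi$ over the closure of $\cE_N\setminus\cN$ would be attained in the relatively open set $\cE_N\setminus\cN$. That would be a local maximizer other than $B_0$, contradicting Theorem~\ref{thm:landscape}. \qed

\subsection{Proof of Lemma~\ref{lem:rank}}

Let $\Pi$ be the orthogonal projection onto a $k$-dimensional subspace of $\ker G$. Define $\cM=\{e:\Pi_e>2/5\}$. For each $i$,
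\[
\sum_{j\ne i}\Pi_{ij}^2=\Pi_{ii}(1-\Pi_{ii})\le\tfrac14 ,
\]
so the pairs in $\cM$ are disjoint. Each pair $ij\in\cM$ has $\Pi_{ii}+\Pi_{jj}>4/5$, so $r=|\cM|\le5k/4$.

Let $B$ be the copy of $B_r$ with these pairs, and let $\Pi_0$ be the projection onto $\ker B$. It has rank $r+1$ and nonnegative entries. Put
\[
\tau=\tr\Pi(I-\Pi_0),\qquad\sigma=\tr\Pi_0(I-\Pi),\qquad U=\Pi-\Pi_0 .
\]
Then $\sigma,\tau\ge0$, $\sigma-\tau=r+1-k$, and $\|U\|^2=\sigma+\tau$.

For $e=ij\in\cM$, let $z_e^\pm$ be the unit vectors with entries $(1,\pm1)/\sqrt2$ in positions $i,j$. Put $\sigma_e=1-\langle z_e^+,\Pi z_e^+\rangle$ and $\tau_e=\langle z_e^-,\Pi z_e^-\rangle$. These are nonnegative, and satisfy $\sum\sigma_e\le\sigma$ and $\sum\tau_e\le\tau$. Moreover,
\[
-2U_e=1-2\Pi_e=\sigma_e+\tau_e<\tfrac15 .
\]

All nonzero eigenvalues of $B$ are at least one, and $Bz_e^-=2z_e^-$. Hence $\tr B\Pi\ge\tau+\sum\tau_e$. Also,
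\[
\tr P\Pi_0=\tr G\Pi_0\ge\sum_{e\in\cM}\langle z_e^+,Gz_e^+\rangle=\sum_{e\in\cM}P_e .
\]
Since $0=\tr G\Pi=\tr B\Pi+\tr P\Pi_0+\tr PU$, we obtain
\begin{equation}\label{eq:trace}
\tau+\sum_{e\in\cM}(\tau_e+P_e)\le\sum_e(-2P_eU_e).
\end{equation}
We bound the right side term by term.
\begin{itemize}
\item If $e\in\cM$, then $0\le P_e\le1.01$ and $\sigma_e<1/5$. So $-2P_eU_e=P_e(\tau_e+\sigma_e)\le1.01\,\tau_e+0.1\,P_e+0.505\,\sigma_e$.
\item If $e\notin\cM$ and $P_e<-\theta$, then $U_e\le\Pi_e\le2/5$. So $-2P_eU_e\le0.8\,\psi(P_e)$.
\item If $e\notin\cM$ and $P_e\ge-\theta$, then $-2P_eU_e\le\frac12\psi(P_e)+2\theta U_e^2$.
\end{itemize}
Substituting into \eqref{eq:trace} and using $2\sum_eU_e^2\le\sigma+\tau$ gives
\[
(0.99-\theta)\tau+0.9\sum_{e\in\cM}P_e\le0.8\sum_{e\notin\cM}\psi(P_e)+(0.505+\theta)\sigma .
\]
As $\theta=o(1)$, the lemma follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

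Take $c=\eta/4$. Suppose $G$ has rank at most $d=N-k$ and $\Psi(G)\ge\Psi(B_{k-1})$. By Lemma~\ref{lem:localize}, $G\in\cN$. Take $B,r,\sigma,\tau$ from Lemma~\ref{lem:rank}, and write $\Sigma=\sum_{e\notin\cM}\psi(P_e)$.

Proposition~\ref{prop:step} gives
\[
\Psi(B_{k-1})-\Psi(B)=(1+o(1))(r-k+1)\Lambda=(1+o(1))(\sigma-\tau)\Lambda .
\]
Adding the bound of Proposition~\ref{prop:cost}, and using \eqref{eq:psi} and Lemma~\ref{lem:rank}, we get
\[
0\ge\frac{\Psi(B_{k-1})-\Psi(G)}\Lambda\ge(1-o(1))(\sigma+\Sigma)-(1+o(1))\Bigl(\tau+\sum_{e\in\cM}P_e\Bigr)\ge\Bigl(\frac19-o(1)\Bigr)(\sigma+\Sigma).
\]
So $\sigma=\Sigma=0$. Lemma~\ref{lem:rank} then gives $\tau=0$ and $P_e=0$ on $\cM$. Thus $G=B$ and $r=k-1$. The last claim of the theorem follows by summing Proposition~\ref{prop:step}. \qed

\subsection{Proof of Corollary~\ref{cor:width}}

Any polytope in the unit ball with at most $N$ vertices lies in the convex hull of $N$ unit vectors. To see this, push each interior vertex to the sphere along a ray from another vertex, and repeat vectors if needed. Mean width is strictly increasing under inclusion of convex sets. The first claim therefore follows from Theorem~\ref{thm:main} with $a=0$ and $A=1$.

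For the second claim, substitute $x=NQ(t)$ in the definition of $\Lambda$. In the window, $\varphi(t)=(1+o(1))\,tx/N$ and $t=O(\sqrt L)$. For each fixed $x$, we have $t=(1+o(1))\sqrt{2L}$. Dominated convergence gives
\[
\Lambda=(1+o(1))\frac{\sqrt{2L}}{N^2}\int_0^\infty xe^{-x}\,dx=(1+o(1))\frac{\sqrt{2\log N}}{N^2},
\]
as required. \qed

\end{document}
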